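\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE A short proof of the algebraic complete integrability\\[3mm]
of the extended Lotka-Volterra lattice}
\\[6mm]
\begin{small}
\textbf{Abstract:}~
Inoue proved that the extended Lotka-Volterra lattice LV($N,L$) of period
$L\geq 2N-1$ is algebraically completely integrable for $N=2$ and $3$.
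We give a short proof which treats all $N\geq2$ and $L\geq 2N-1$ at once.
The Riemann-Roch theorem attaches a state of the lattice to a curve with a divisor.
A single dimension estimate shows that this map is injective and has closed
image, and it follows that the map is an isomorphism onto a dense open part of the
phase space. The generic level set is the Jacobi variety of the spectral curve
with $L$ translates of the theta divisor removed.
\end{small}

\section{Introduction}

Since the work of Krichever, Mumford and van Moerbeke
\cite{Krichever,Mumford,MM}, periodic difference operators have been
studied through the Jacobi variety $J(X)$ of their spectral curve $X$.
For a given lattice one usually follows the arrows
\begin{equation}\label{scheme}
 \text{state}\;\longrightarrow\;\text{monodromy matrix}
 \;\longrightarrow\;(X,\ \text{poles of the eigenvector})
 \;\longrightarrow\; J(X).
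\end{equation}
This requires finding the genus of $X$, proving that enough integrals are
independent, counting the poles of the eigenvector and describing it at
infinity. After that the arrows still have to be inverted.

We consider the extended Lotka-Volterra lattice LV($N,L$) \cite{Bogo},
\begin{equation}\label{LV}
 \frac{\mathrm dV_n}{\mathrm dt}=2V_n\sum_{k=1}^{N-1}(V_{n+k}-V_{n-k}),
 \qquad n\in\Z/L\Z .
\end{equation}
It is the Hamiltonian flow of $V_1+\dots+V_L$ for the Poisson bracket
\begin{equation}\label{bracket}
 \{V_n,V_m\}=2V_nV_m\sum_{k=1}^{N-1}(\delta_{m,n+k}-\delta_{m,n-k})
\end{equation}
on $\C^L$. A Liouville integrable system with polynomial integrals is
\emph{algebraically completely integrable} if its generic level set is an affine
part of an Abelian variety on which the integrable flows are linear
\cite{Vanhaecke,FV}.

Fernandes and Vanhaecke \cite{FV} established this property for $N=2$. They
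embedded the lattice in a hyperelliptic Prym system and found the missing
divisor by Painlev\'e analysis. The main theorem of Inoue \cite{Inoue}
covers $N=2,3$ and all $L\geq 2N-1$. Its proof uses a classical $r$-matrix,
Beauville's isomorphism and separation of variables, with a gauge matrix for
each of eight types of monodromy matrix. That paper also treats
$N(N-1)\mid L$, following \cite{Inoue0}, and expects the result for all $N$.
We prove the following.

\begin{theorem}\label{main}
Let $N\geq2$ and $L\geq2N-1$, and put
\[
 n_0=\gcd(L,N-1)+\gcd(L,N)-1,\qquad g=\tfrac12(L-n_0).
\]
Then LV($N,L$) is algebraically completely integrable. More precisely:
\\
(i) The bracket \eqref{bracket} has generic rank $2g$. There are $n_0$ monomial
Casimirs and $g$ coefficients $H_1=\sum_nV_n,\,H_2,\dots,H_g$ of the
characteristic polynomial of the monodromy matrix which together are
independent and in involution.
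\\
(ii) A generic common level set of these functions is isomorphic to
$J(X)-(\Theta_1\cup\dots\cup\Theta_L)$. Here $X$ is the spectral curve, its
genus is $g$, and each $\Theta_n$ is a translate of the theta divisor.
\\
(iii) On this level set the Hamiltonian vector fields of $H_1,\dots,H_g$ form
a basis of the translation invariant vector fields of $J(X)$.
\end{theorem}

The proof goes through \eqref{scheme} backwards only. We write down a family
of curves, chosen so that the pairs (curve, divisor) depend on exactly $L$
parameters, and we attach a state to each pair in an explicit open set. By
Lemma~\ref{key} this map is injective and has closed image. Invariance of domain
then makes it bijective onto a dense open set of states. The shape of the
characteristic polynomial, the independence of the integrals and the number of
poles of the eigenvector are consequences of this, and need no computation of
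their own.

Several ingredients are known. The construction of a difference operator by the
Riemann-Roch theorem, the notion of a regular divisor, and the description of
the flows by transition functions come from \cite{Krichever,Mumford,MM}.
The Lax form in Lemma~\ref{lax} is in \cite{Bogo,Suris}; we reprove it.
The closest recent work concerns dimer models, since our linear problem
can be read as that of a hexagonal graph on a torus. Goncharov and Kenyon
\cite{GK} prove Liouville integrability for these models, with Hamiltonians
indexed by the interior points of a Newton polygon and counted by Pick's
formula. The spectral transform of Kenyon and Okounkov \cite{KO} is birational
by Fock \cite{Fock} and by George, Goncharov and Kenyon \cite{GGK}. Our
divisors $D_n$ are an instance of Fock's discrete Abel map, and
Proposition~\ref{construct} corresponds to his construction of edge weights.
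Arguments by openness and closedness are also familiar in inverse spectral
theory; see for example \cite{KO,KK}.

It should be possible to assemble Theorem~\ref{main} from these general
theories, although the Liouville integrability of the whole family
\eqref{LV} is still listed as a conjecture in \cite{VG}.
Our contribution is the short argument. It uses none of the theorems just
mentioned, no $r$-matrix, no theta functions and no division into cases.

In \S2 we list the standard facts that we use and introduce the curves.
In \S3 we construct the isomorphism. In \S4 we linearize the flows, prove
Theorem~\ref{main}, and compare it with the statements of \cite{Inoue}.

\section{Spectral curves and regular divisors}

\subsection{Preliminary}

On a smooth complete curve $X$ of genus $g$, we write $(f)$ for the divisor of
a function and $H^0(D)=\{f\mid (f)+D\geq0\}$. The variety of effective divisors of
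degree $g$ is denoted by $X(g)$. Besides the Abel-Jacobi theorem, we use four
standard facts.

\medskip\noindent
(F1) \emph{Riemann-Roch.} One has $\dim H^0(D)\geq\deg D+1-g$. If
$\deg D>2g-2$, equality holds and $H^1(X,\mathcal O(D))=0$.

\medskip\noindent
(F2) \emph{Newton polygons} \cite{Khovanskii}, \cite[\S2]{CDV}.
A polynomial $F(z,w)$ with two-dimensional Newton polygon $\Delta$ is
\emph{nondegenerate} if $F=0$ is nonsingular in $(\C^*)^2$ and the part of $F$
on each edge, viewed as a polynomial in one monomial, has simple roots.
This is a nonempty Zariski open condition on the polynomials with polygon
$\Delta$. When it holds, the closure of $F=0$ in the toric surface of $\Delta$
is a smooth irreducible curve, whose genus is the number of interior lattice
points of $\Delta$. The added points correspond to the roots on the edges. At such
a point $(\ord z,\ord w)$ is the primitive inner normal of the edge.

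\medskip\noindent
(F3) \emph{Families} \cite[III.12]{Hartshorne}. For a family of line bundles on
a smooth projective family of curves over a smooth base, $\dim H^0$ is upper
semicontinuous. Where it is constant, the spaces $H^0$ form a vector bundle.

\medskip\noindent
(F4) An injective continuous map between manifolds of equal dimension is open
(invariance of domain). A bijective morphism between smooth complex varieties
is an isomorphism.

\subsection{Monodromy matrix and integrals}

Put $p=N-1$, $a=\gcd(L,p)$ and $b=\gcd(L,N)$. The linear problem is
\begin{equation}\label{rec}
 \psi_n=\psi_{n-1}+zV_n\psi_{n+p},\qquad n\in\Z .
\end{equation}
For the column vectors $\vec\psi_n=(\psi_n,\dots,\psi_{n+p})^T$ it reads
$\vec\psi_{n-1}=\bL_n(z)\vec\psi_n$. Here, in terms of the $N$ by $N$ matrix
units $\bE_{i,j}$,
\[
 \bL_n(z)=\bE_{1,1}-zV_n\bE_{1,N}+\sum_{k=1}^{p}\bE_{k+1,k}.
\]
The monodromy matrix and its characteristic polynomial are
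\[
 \bT(z)=\bL_1(z)\cdots\bL_L(z),\qquad F_V(z,w)=\Det\bigl(w-\bT(z)\bigr).
\]
A solution of \eqref{rec} satisfies $\psi_n=w\psi_{n+L}$ for all $n$ if and
only if $\bT(z)\vec\psi_0=w\vec\psi_0$.

Let $\Delta$ be the triangle with vertices $(0,p)$, $(0,N)$ and $(L,0)$. Its
area is $L/2$ and its edges have lattice lengths $1$, $a$ and $b$. By Pick's
formula it has $g$ interior lattice points, where
\begin{equation}\label{pick}
 L=2g+a+b-1=2g+n_0 .
\end{equation}
We call them $(i_r,j_r)$, $r=1,\dots,g$. Since $L>N$, the point $(1,p)$ is
interior, and we take it to be $(i_1,j_1)$.
Let $H_r(V)$ be the coefficient of $z^{i_r}w^{j_r}$ in $F_V$, and set
\[
 A_i=\prod_{n\equiv i \bmod a}V_n,\qquad B_j=\prod_{n\equiv j \bmod b}V_n
 \qquad(n\in\Z/L\Z).
\]
The $A_i$ are Casimirs, because $n+1,\dots,n+p$ and $n-p,\dots,n-1$ meet each
class modulo $a$ equally often. The $B_j$ are Casimirs for the same reason,
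once $n$ is added to both lists. We obtain a map
\[
 \pi=(H,A,B):(\C^*)^L\to
 \mathcal C=\Bigl\{(h,\alpha,\beta)\in\C^g\times(\C^*)^a\times(\C^*)^b
 \;\Big|\;\prod_i\alpha_i=\prod_j\beta_j\Bigr\}.
\]
The variety $\mathcal C$ is smooth of dimension $g+n_0=L-g$. Omitting $\beta_b$
leaves a system of coordinates on it.

\subsection{The curves and their divisors}

For $c=(h,\alpha,\beta)\in\mathcal C$ define
\[
 F_c=\prod_{j=1}^b\bigl(w^{N/b}-\beta_j(-z)^{L/b}\bigr)
 -\prod_{i=1}^a\bigl(w^{p/a}-\alpha_iz^{L/a}\bigr)
 +(-1)^a\alpha_1\cdots\alpha_a\,z^L+\sum_{r=1}^gh_rz^{i_r}w^{j_r}.
\]
By \eqref{pick} we have $(-1)^{L+b}=(-1)^{a+1}$. So the first two terms, with
their signs, have the same coefficient of $z^L$, and the third term cancels one
copy of it. Thus $F_c$ has Newton polygon $\Delta$, and the first two terms are
its parts on the two edges through $(L,0)$.
Conversely, rescale a polynomial with polygon $\Delta$, and the variable $w$, so
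that its part on the third edge is $w^N-w^p$. Factoring the other two edges then
shows that it is some $F_c$.

By (F2), the set $\mathcal C^\circ$ of those $c$ for which $F_c$ is
nondegenerate is nonempty and Zariski open. Over it we have a smooth projective
family of curves $X_c$ of genus $g$. The points of $X_c$ outside $(\C^*)^2$
are the following sections of this family.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
point & $(\ord z,\ord w)$ & value at the point\\
\hline
$P$ & $(1,0)$ & $w=1$\\
$Q_1,\dots,Q_a$ & $(p,L)/a$ & $w^{p/a}z^{-L/a}=\alpha_i$ at $Q_i$\\
$R_1,\dots,R_b$ & $-(N,L)/b$ & $w^{N/b}(-z)^{-L/b}=\beta_j$ at $R_j$\\
\hline
\end{tabular}
\end{center}
We read the indices of $Q,\alpha,A$ modulo $a$, and those of $R,\beta,B$ modulo
$b$. Then for every $n$
\[
 (z)=P+\sum_{k=1}^{p}Q_{n+k}-\sum_{k=0}^{p}R_{n+k},\qquad
 (w)=\sum_{k=1}^{L}(Q_{n+k}-R_{n+k}).
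\]
For any divisor $D$ define $D_n$, $n\in\Z$, by $D_0=D$ and
$D_n-D_{n-1}=Q_n-R_n$. The two formulas above give
\begin{align}
 D_{n+L}&=D_n+(w),\label{d1}\\
 D_{n+p}-(z)&=D_n+R_n-P,\label{d2}\\
 D_{n-N}+(z)&=D_n+P-Q_n .\label{d3}
\end{align}
Here \eqref{d3} is \eqref{d2} with $n-p$ in place of $n$, since $Q_{n-p}=Q_n$.

We call $D\in X_c(g)$ \emph{regular} if $H^0(D_n-P)=0$ for all $n$.
By \eqref{d1} these are $L$ conditions. Identify the classes of degree $g$ with
$J(X_c)$ by subtracting $gP$. The classes with $H^0(D_n-P)\neq0$ form a
translate $\Theta_n$ of the theta divisor. A class outside the $\Theta_n$
contains exactly one effective divisor, by (F1). So the Abel map identifies the
set $U_c$ of regular divisors with
\begin{equation}\label{Uc}
 U_c\simeq J(X_c)-(\Theta_1\cup\dots\cup\Theta_L).
\end{equation}
By (F3), the set $\mathcal U=\{(c,D)\mid c\in\mathcal C^\circ,\ D\in U_c\}$ is
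Zariski open in the family of the $X_c(g)$. It is therefore a smooth variety of
dimension $(L-g)+g=L$.

\section{The inverse of the eigenvector map}

\subsection{From a divisor to a state}

Let $(c,D)\in\mathcal U$. Then $D$ does not contain $P$, since
$1\notin H^0(D-P)$. By (F1) and regularity, $H^0(D_n)$ is spanned by a
unique function $\psi_n$ with $\psi_n(P)=1$. In particular $\psi_0=1$.

\begin{proposition}\label{construct}
These functions satisfy $\psi_n=w\psi_{n+L}$, and they solve \eqref{rec} for a unique
$V\in(\C^*)^L$. For this $V$ we have $F_V=F_c$ and $\pi(V)=c$.
\end{proposition}
{\em Proof.}
The first claim follows from \eqref{d1} and $w(P)=1$. The difference
$\psi_n-\psi_{n-1}$ vanishes at $P$, so it lies in $H^0(D_n+R_n-P)$. By
\eqref{d2} this space is spanned by $z\psi_{n+p}$. This gives \eqref{rec} with
unique constants $V_n$, which are $L$-periodic by the first claim.

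It follows that $w$ is an eigenvalue of $\bT(z)$ on $X_c$. Hence the irreducible
polynomial $F_c$ divides $F_V$. Both are monic of degree $N$ in $w$, so they are
equal. In particular $H_r(V)=h_r$.

By \eqref{d3} the divisor $D_n-Q_n=D_{n-1}-R_n$ is equivalent to $D_{n-N}-P$,
so its $H^0$ is zero. Thus $\psi_n$ has exactly the order allowed by $D_n$ at
$Q_n$, and $\psi_{n-1}$ has exactly the order allowed by $D_{n-1}$ at $R_n$.
Therefore $\psi_{n-1}/\psi_n$ has a zero at $Q_n$ and a pole at $R_n$.
Now \eqref{rec} shows that $V_n\neq0$ and that
\[
 V_n=\frac{\psi_n}{z\psi_{n+p}}(Q_n)=\frac{\psi_{n-1}}{-z\psi_{n+p}}(R_n).
\]
Multiply the first expression over the $L/a$ indices $n,n+p,n+2p,\dots$, and
the second over the $L/b$ indices $n,n+N,n+2N,\dots$. Modulo $L$ these indices run
through a class modulo $a$ and a class modulo $b$ respectively. Both products
telescope, and we get
\[
 A_n(V)=\bigl(w^{p/a}z^{-L/a}\bigr)(Q_n)=\alpha_n,\qquad
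 B_n(V)=\bigl(w^{N/b}(-z)^{-L/b}\bigr)(R_n)=\beta_n .\qquad\square
\]

We write $V=\Phi(c,D)$. Expanding $\psi_n=1+s_nz+O(z^2)$ at $P$, we see from
\eqref{rec} that
\begin{equation}\label{Vs}
 V_n=s_n-s_{n-1}.
\end{equation}
The $s_n$ are regular functions on $\mathcal U$ by (F3). So $\Phi$ is a morphism
from $\mathcal U$ to $\mathcal V=\pi^{-1}(\mathcal C^\circ)$.

\subsection{The isomorphism}

The next lemma gives both the injectivity of $\Phi$ and the closedness of its
image.

\begin{lemma}\label{key}
Let $D\in X_c(g)$, and suppose that for every $n\in\Z$ we are given
$\psi_n\in H^0(D_n)$ with $\psi_n(P)=1$. Then $D$ is regular. Moreover $D$ is the
smallest divisor $E$ such that $\psi_n\in H^0(E_n)$ for all $n$.
\end{lemma}
{\em Proof.}
Every such $E$ satisfies $E\geq-(\psi_0)$, and the minimum of two of them is
again one. So there is a smallest such $E$. It satisfies $E\leq D$, and its
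coefficient at $P$ is zero. Applying \eqref{d3} repeatedly, we get
\begin{equation}\label{basis}
 z^{-j}\psi_{n-jN}\in H^0(E_n+jP),\qquad j\geq0 .
\end{equation}
This function has a pole of order exactly $j$ at $P$. So those with
$0\leq j\leq m$ are $m+1$ independent elements of $H^0(E_n+mP)$. For large $m$
this space has dimension $\deg E+m+1-g$. Hence $\deg E\geq g$, which forces
$E=D$, and the $m+1$ functions form a basis of $H^0(D_n+mP)$. No nonzero
combination of them vanishes at $P$. Thus $H^0(D_n-P)=0$. $\square$

\begin{proposition}\label{iso}
The map $\Phi:\mathcal U\to\mathcal V$ is an isomorphism. For every
$c\in\mathcal C^\circ$ it identifies $U_c$ with the level set $\pi^{-1}(c)$.
\end{proposition}
{\em Proof.}
We first express the $\psi_n$ in terms of $V$. The matrix $\bT(0)$ does not
depend on $V$. It has the simple eigenvalue $1$, with eigenvector
$(1,\dots,1)^T$. So we can fix a column $(G_0,\dots,G_p)^T$ of the adjugate of
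$w-\bT(z)$ which at $(z,w)=(0,1)$ is a nonzero multiple of this vector.
Suppose that $V\in(\C^*)^L$ and $F_V=F_c$ with $c\in\mathcal C^\circ$. Then $w$
is a simple eigenvalue of $\bT(z)$ over the function field of $X_c$. Hence
\eqref{rec} has a unique solution $\psi^V$ on $X_c$ with $\psi^V_0=1$ and
$\psi^V_n=w\psi^V_{n+L}$. For $0\leq n\leq p$ it is $G_n/G_0$. We obtain the
values for $n<0$ from \eqref{rec}, and the remaining ones by multiplying by
powers of $w^{-1}$. Consequently $\psi_n^V(P)=1$ for all $n$, and $G_0\psi^V_n$ is
given by a polynomial in $V,z,w,w^{-1}$ which does not depend on $c$.

\emph{Injectivity.} If $V=\Phi(c,D)$, then $c=\pi(V)$ and $\psi_n=\psi_n^V$.
These functions determine $D$ by Lemma~\ref{key}.

\emph{Closedness.} Let $V^\nu=\Phi(c^\nu,D^\nu)$ converge to $V\in\mathcal V$.
Then $c^\nu\to c=\pi(V)$, and $F_V=F_c$ by continuity. The family of curves is
proper, so after passing to a subsequence $D^\nu$ converges to some
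$D\in X_c(g)$. We claim that $\psi_n^V\in H^0(D_n)$.

Near a point $x\in X_c$, identify the family with the product of a disc and a
neighbourhood of $c$. On the disc, $D^\nu_n$ and $D_n$ are the divisors of
rational functions $d^\nu$ and $d$ of the coordinate, with $d^\nu\to d$.
Take a small annulus around $x$ which avoids the zeros of $G_0$, the points of
$D$, and the points $P,Q_i,R_j$. The functions $d^\nu\psi_n^{V^\nu}$ are
holomorphic on the disc, and on the annulus they converge uniformly to
$d\,\psi_n^V$. By the maximum principle $d\,\psi_n^V$ is holomorphic at $x$.
This proves the claim. By Lemma~\ref{key} the divisor $D$ is regular, and so
$V=\Phi(c,D)$.

\emph{Conclusion.} Both $\mathcal U$ and $\mathcal V$ are complex manifolds of
dimension $L$, so the image of $\Phi$ is open by (F4). It is also closed and
nonempty. The set $\mathcal V$ is Zariski open in $\C^L$, and hence connected.
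Thus $\Phi$ is bijective, and by (F4) it is an isomorphism. The last statement
follows from $\pi(\Phi(c,D))=c$. $\square$

\section{Integrability of LV($N,L$)}

\subsection{Lax form}

Let $\bLam$ be the doubly infinite matrix whose nonzero entries are
$\Lambda_{n,n-1}=1$ and $\Lambda_{n,n+p}=V_n$. For an $L$-periodic band matrix,
$\Tr$ denotes the sum of $L$ consecutive diagonal entries. It vanishes on
commutators. For $k\geq1$ put
\[
 \bM=\bLam^{kN},\qquad I_k=\frac1{kN}\Tr\bM .
\]
Since $p\equiv-1\bmod N$, we have $M_{n,m}=0$ unless $m\equiv n\bmod N$.

\begin{lemma}\label{lax}
We have $\{V_n,I_k\}=2(M_{n,n+N}-M_{n-1,n+p})$, and $\{I_l,I_k\}=0$ for all $l$.
\end{lemma}
{\em Proof.}
Let $\mathbf K=\bLam^{kN-1}$ and
$e_n=V_n\,\partial I_k/\partial V_n=V_nK_{n+p,n}$.
From $\bM=\bLam\mathbf K=\mathbf K\bLam$ we read off
\[
 M_{n+1,n+1}=K_{n,n+1}+e_{n+1},\qquad M_{n,n}=K_{n,n+1}+e_{n-p}.
\]
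Subtracting, and summing over $p$ consecutive values of $n$, we get
\[
 \{V_n,I_k\}=2V_n\sum_{i=1}^p(e_{n+i}-e_{n-i})=2V_n(M_{n+p,n+p}-M_{n,n}).
\]
The $(n,n+p)$ entry of $\bLam\bM=\bM\bLam$ turns this into the stated formula.

Let $\bM_+$ be the strictly upper triangular part of $\bM$. The $(n,m)$ entry
of $[\bM_+,\bLam]$ vanishes for $m-n<p$. It also vanishes for $m-n>p$, because
$[\bM_+,\bLam]=[\bLam,\bM-\bM_+]$. Its $(n,n+p)$ entry is
$M_{n,n+N}-M_{n-1,n+p}$. Hence $\{\bLam,I_k\}=2[\bM_+,\bLam]$, and this flow
preserves the trace of every power of $\bLam$. $\square$

\subsection{Linearization}

We write $\mathsf v_f=\{\,\cdot\,,f\}$. For $c\in\mathcal C^\circ$ we regard
$\pi^{-1}(c)$ as an open subset of $J(X_c)$, by \eqref{Uc} and
Proposition~\ref{iso}.

\begin{proposition}\label{flows}
The vector fields $\mathsf v_{I_k}$, $k\geq1$, are tangent to $\pi^{-1}(c)$. On
it they are translation invariant, and they span the space of all translation
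invariant vector fields of $J(X_c)$.
\end{proposition}
{\em Proof.}
Let $V=\Phi(c,D)$. Iterating \eqref{rec} $kN$ times gives
$\psi_n=\sum_{j\geq-k}M_{n,n+jN}\,z^{k+j}\psi_{n+jN}$. Divide by $z^k$ and
let $\xi_n$ be the sum of the terms with $j\leq0$. By \eqref{basis},
\begin{equation}\label{xi}
 \xi_n\in H^0(D_n+kP),\qquad
 z^{-k}\psi_n=\xi_n+M_{n,n+N}\,z+O(z^2)\quad\text{at }P .
\end{equation}

Let $\mathcal E_t$ be the line bundle whose local sections are the holomorphic
functions $f$ away from $P$ such that $e^{2tz^{-k}}f$ is holomorphic at $P$.
These bundles form a one-parameter subgroup of $J(X_c)$. Its tangent vector is a
nonzero constant times the \v Cech class $[z^{-k}]\in H^1(X_c,\mathcal O)$.
For small $t$ the bundle $\mathcal O(D)\otimes\mathcal E_t$ lies outside the
$\Theta_n$. So $\mathcal O(D_n)\otimes\mathcal E_t$ has a unique section of the
form
\[
 \psi_n(t)=e^{-2tz^{-k}}\bigl(1+s_n(t)z+O(z^2)\bigr)\quad\text{at }P,
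\]
and it is holomorphic in $t$. The ratios $\psi_n(t)/\psi_0(t)$ are the functions
of \S3.1 for the zero divisor of the section $\psi_0(t)$. By \eqref{Vs}, the
corresponding state is $V_n(t)=s_n(t)-s_{n-1}(t)$.

Differentiate at $t=0$. Away from $P$ the poles of $\dot\psi_n$ are bounded by
$D_n$, and at $P$ we have $\dot\psi_n=-2z^{-k}\psi_n+\dot s_nz+O(z^2)$. By
\eqref{xi},
\[
 \dot\psi_n+2\xi_n=(\dot s_n-2M_{n,n+N})\,z+O(z^2)\quad\text{at }P.
\]
So this function lies in $H^0(D_n-P)=0$. Hence $\dot s_n=2M_{n,n+N}$, and
Lemma~\ref{lax} gives $\dot V_n=\{V_n,I_k\}$. Thus $\mathsf v_{I_k}$ generates
translation by $\mathcal E_t$.

Finally, the quotient of $H^1(X_c,\mathcal O)$ by the span of
$[z^{-1}],\dots,[z^{-m}]$ is $H^1(X_c,\mathcal O(mP))$, which is zero for large
$m$. $\square$

\subsection{Proof of Theorem \ref{main}}

We take the functions $H_1,\dots,H_g$ and the $n_0$ Casimirs
$A_1,\dots,A_a,B_1,\dots,B_{b-1}$. Since $\prod_iA_i=\prod_nV_n$, their generic
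level sets in $\C^L$ are the sets $\pi^{-1}(c)$ with $c\in\mathcal C^\circ$.
Part (ii) is then \eqref{Uc} together with Proposition~\ref{iso}. That
proposition also shows that $\pi:\mathcal V\to\mathcal C^\circ$ is a surjective
submersion with connected fibres. In particular our $L-g$ functions are
independent.

By Lemma~\ref{lax}, each $I_k$ is annihilated by all the $\mathsf v_{I_l}$. By
Proposition~\ref{flows}, these span the tangent spaces of the fibres. So
$I_k=\iota_k\circ\pi$ on $\mathcal V$ for some holomorphic function $\iota_k$. As
the $A_i$ and $B_j$ are Casimirs,
\[
 \mathsf v_{I_k}=\sum_{r=1}^g\frac{\partial\iota_k}{\partial h_r}(c)\;
 \mathsf v_{H_r}\qquad\text{along }\pi^{-1}(c).
\]
The left sides span the $g$-dimensional space of invariant vector fields. The
right sides are constant combinations of the $g$ fields $\mathsf v_{H_r}$. So
these $g$ fields are a basis of that space, which proves (iii).

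In particular the $\mathsf v_{H_r}$ are tangent to the fibres. Hence
$\{H_r,H_s\}=0$ on $\mathcal V$, and therefore on $\C^L$. On $\mathcal V$ the rank
of the bracket is at least $2g$, because the $\mathsf v_{H_r}$ span a
$g$-dimensional isotropic subspace. It is at most $L-n_0=2g$ because of the
Casimirs.

It remains to identify $H_1$. The only lattice point of $\Delta$ with first
coordinate $1$ is $(1,p)$. So $F_c=w^p(w-1+h_1z)+O(z^2)$, and
$w=1-h_1z+O(z^2)$ at $P$. On the other hand $w=\psi_0/\psi_L$. By \eqref{Vs} we
get $H_1=s_L-s_0=V_1+\dots+V_L$, which completes (i). $\square$

\subsection{LV($2,L$) and LV($3,L$)}

We finish by matching Theorem~\ref{main} with \cite{Inoue}. The Lax matrix used
there is
\[
 \tilde\bL_n(\zeta)=\zeta^{-1}V_n^{1/N}\,\bL_n\bigl((-1)^N\zeta^{-N}\bigr)^{-1}.
\]
So its monodromy matrix $\tilde\bL_L\cdots\tilde\bL_1$ is a scalar multiple of
$\bT^{-1}$. The eigenvectors are the same, and the quotient spectral curve of
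\cite{Inoue} is our $X_c$.

Integrability is expressed there through the equalities
$g=n_H=\frac12(L-n_0)$, where $n_H$ counts the independent integrals modulo
Casimirs, and through algebraic relations between the $V_n$ and the poles of the
eigenvector. Both are contained in what we have proved. The identity
$F_V=F_{\pi(V)}$ holds on $\mathcal V$, and so on all of $(\C^*)^L$. Thus every
coefficient of $F_V$ is a Casimir or one of the $H_r$, and $n_H=g$. At points of
$X_c\cap(\C^*)^2$, every $\psi_n$ is a combination of $\psi_0,\dots,\psi_p$ with
holomorphic coefficients. By Lemma~\ref{key}, $D$ is therefore the pole divisor of
the eigenvector $(1,\psi_1,\dots,\psi_p)^T$ at these points. By
Proposition~\ref{iso}, $D$ depends algebraically on $V$, and $V$ is a regular
function of $(c,D)$. We do not use the gauge matrices of \cite{Inoue}, and we make
no claim about the conjecture made there on their form.

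For $N=2$ and $3$, formula \eqref{pick} reproduces the genera found in
\cite{Inoue}:
\begin{center}
\begin{tabular}{|c|cc|cccccc|}
\hline
 & \multicolumn{2}{c|}{$N=2$} & \multicolumn{6}{c|}{$N=3$}\\
\hline
$L$ & $2m$ & $2m+1$ & $6m$ & $6m+1$ & $6m+2$ & $6m+3$ & $6m+4$ & $6m+5$\\
\hline
$n_0$ & $2$ & $1$ & $4$ & $1$ & $2$ & $3$ & $2$ & $1$\\
$g$ & $m-1$ & $m$ & $3m-2$ & $3m$ & $3m$ & $3m$ & $3m+1$ & $3m+2$\\
\hline
\end{tabular}
\end{center}

\end{document}
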